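# THE APPROXIMATION PROPERTY AND BOUNDED REPRESENTATIONS OF FELL BUNDLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel proved that if a Fell bundle $\mathcal B$ over a discrete group has the approximation property, then all of its \*-representations extend to $C^*_r(\mathcal B)$. We prove the same for bounded representations that are required to preserve adjoints only on the unit fiber. If such a representation is bounded by $C$, its extension has completely bounded norm at most $C^2$, and this bound is optimal.

In this form the theorem has a converse. A bundle without the approximation property has, for every $\varepsilon>0$, such a representation that is bounded by $1+\varepsilon$ and is not similar to a \*-representation. Nothing is assumed about the group or the unit fiber.

For bundles over locally compact groups, we show that the first statement remains true and that the converse fails.

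## 1. Introduction

Let $\mathcal B=(B_t)_{t\in\Gamma}$ be a Fell bundle over a discrete group $\Gamma$. Following [11, 4.4 and 4.5], we say that $\mathcal B$ has the *approximation property* if there is a net of finitely supported functions $a_i:\Gamma\to B_e$ such that
$$\sup_i\Big\|\sum_r a_i(r)^*a_i(r)\Big\|<\infty\qquad\text{and}\qquad \sum_r a_i(tr)^*\,b\,a_i(r)\to b\quad(t\in\Gamma,\ b\in B_t).$$
Exel's main theorem [11, 4.6] states that such a bundle is *amenable*, meaning that $C^*(\mathcal B)=C^*_r(\mathcal B)$. Equivalently, every \*-representation of $\mathcal B$ extends to $C^*_r(\mathcal B)$.

Exel and Ng [12] extended this theorem to locally compact groups. The approximation property was later identified with amenability in the sense of Anantharaman-Delaroche [2], by Ozawa and Suzuki [19] for actions and by Abadie, Buss and Ferraro [1] for bundles. The converses to Exel's theorem in the literature need additional hypotheses. Those of Matsumura [16] and of Buss, Echterhoff and Willett [5] concern actions of exact groups on commutative algebras. The most general one, due to Buss and Ferraro [6], assumes that the diagonal maximal tensor product of $\mathcal B$ with every other bundle is amenable.

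Our purpose is to strengthen the conclusion of Exel's theorem until it becomes equivalent to the hypothesis. We consider linear and multiplicative representations $\pi$ of $\mathcal B$ on Hilbert space that have a uniform bound $|\pi|$ on all fibers and preserve adjoints on $B_e$. Our main result (5.4) says that $\mathcal B$ has the approximation property if and only if every such $\pi$ extends to a completely bounded homomorphism of $C^*_r(\mathcal B)$, and if and only if every such $\pi$ is similar to a \*-representation. It is enough to test representations with $|\pi|\le1+\varepsilon$. When the extensions exist, their completely bounded norms are at most $|\pi|^2$, and this cannot be improved (2.5).

With the recently announced solution of Kadison's similarity problem [18], the condition on $B_e$ can be dropped (5.5). No other result of ours depends on [18].

For the trivial line bundle over $\Gamma$, one direction of our theorem is the Day–Dixmier theorem [8, 9]. The other is the solution of Dixmier's problem by OpenAI [17], which is the closest earlier work. We take from [17] the design of the derivations in Section 5: the edges of a convolution graph are shared between their endpoints and weighted by random frames, and a row is then compared with a column in Hilbert–Schmidt norm. The row and column splitting itself goes back to [3, 10].

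That argument depends on the trace of the group von Neumann algebra and on the Kesten criterion. A general bundle has no trace, and its fibers need not contain unitaries. Moreover, the approximation property is a property of the center of $B_e^{**}$, whereas a derivation may be implemented by any operator commuting with $B_e$. We bridge this gap in two steps. Section 3 gives a criterion for the approximation property, in the spirit of Leptin [15], which involves only the overlap of a measure on the center with its translates. Section 4 realizes these overlaps as traces of homogeneous partial isometries in a semifinite algebra. The use of the modular crossed product for this purpose is inspired by Haagerup and Størmer [14].

Section 6 treats locally compact groups. There the extension theorem still holds, while the converse fails for a line bundle. We do not address Dixmier's problem for locally compact groups, nor the converse of Exel's theorem for \*-representations alone.

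## 2. Bounded representations

Until Section 6, $\mathcal B$ is a fixed Fell bundle over a discrete group $\Gamma$. We write $\lambda$ for the left regular representation of $\Gamma$.

**2.1. Definition.** A *bounded representation* of $\mathcal B$ on a Hilbert space $H$ is a family of linear maps $\pi:B_t\to\mathcal L(H)$ such that $\pi(bc)=\pi(b)\pi(c)$ and
$$|\pi|:=\sup\{\|\pi(b)\|:\ t\in\Gamma,\ b\in B_t,\ \|b\|\le1\}<\infty .$$
It is *normalized* if its restriction to $B_e$ is a \*-homomorphism.

A *bounded derivation* relative to a \*-representation $\pi_0$ is a family of linear maps $\delta$, bounded in the same sense, with $\delta(bc)=\pi_0(b)\delta(c)+\delta(b)\pi_0(c)$. It is *inner* if $\delta(b)=[T,\pi_0(b)]$ for some bounded operator $T$.

By Haagerup's theorem [13], a homomorphism from a $C^*$-algebra into $\mathcal L(H)$ is similar to a \*-homomorphism exactly when it is completely bounded. So a bounded representation that is completely bounded on $B_e$ is similar to a normalized one.

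In the next three results $\pi$ is normalized and $C=|\pi|$. After removing a zero summand we may assume that $\pi(B_e)$ acts nondegenerately.

**2.2. Lemma.** *Let $b_1,\dots,b_n\in B_t$ and $\xi_1,\dots,\xi_n\in H$. Put $\eta=\sum_j\pi(b_j)\xi_j$ and $\kappa=\sum_{j,l}\langle\pi(b_j^*b_l)\xi_l,\xi_j\rangle$. Then $C^{-2}\kappa\le\|\eta\|^2\le C^2\kappa$.*

*Proof.* For $c$ in any fiber, the contractions $v=c(|c|+\varepsilon)^{-1}$ satisfy $v|c|\to c$ and $v^*c\to|c|$ as $\varepsilon\to0$. Hence
$$C^{-1}\|\pi(|c|)\zeta\|\le\|\pi(c)\zeta\|\le C\|\pi(|c|)\zeta\|,\qquad\zeta\in H.\tag{2.2.1}$$

The closed ideal spanned by $B_tB_t^*$ has an approximate unit consisting of finite sums $u=\sum_kc_kc_k^*$ with $c_k\in B_t$. Along it we have $ub_j\to b_j$. Therefore
$$\sum_k\|\pi(|c_k^*|)\eta\|^2=\langle\pi(u)\eta,\eta\rangle\to\|\eta\|^2,$$
$$\sum_k\|\pi(c_k^*)\eta\|^2=\sum_{j,l}\langle\pi(b_j^*ub_l)\xi_l,\xi_j\rangle\to\kappa .$$
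Now apply (2.2.1) to each $c_k^*$. ∎

The next result is a form of Fell's absorption principle.

**2.3. Proposition.** *The formula $\Pi(b)=\pi(b)\otimes\lambda_t$, for $b\in B_t$, defines a homomorphism of $C^*_r(\mathcal B)$ with $\|\Pi\|_{cb}\le C^2$.*

*Proof.* Let $H_r$ be the closed span of $\pi(B_r)H$, which is also the closed span of $\pi(B_rB_r^*)H$. By (2.2.1), $H_r^\perp$ is the common kernel of $\pi(B_r^*)$. Thus, for $b\in B_t$, the operator $\pi(b)$ maps $H_r$ into $H_{tr}$ and $H_r^\perp$ into $H_{tr}^\perp$.

It follows that the subspaces
$$K_g=\bigoplus_rH_{rg}\otimes\delta_r,\qquad g\in\Gamma,$$
reduce $\Pi$. They span a dense subspace, since $H_e=H$. They are also permuted transitively by the right translations, which commute with $\Pi$. So if $x$ is a matrix over $\bigoplus_tB_t$, the norm of $\Pi(x)$ equals that of its restriction to the corresponding power of $K_e$.

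By (2.2), the formula $W(c\otimes\xi)=\pi(c)\xi\otimes\delta_r$, for $c\in B_r$, defines an invertible operator
$$W:\ell_2(\mathcal B)\otimes_{B_e}H\to K_e$$
with $\|W\|,\|W^{-1}\|\le C$. It intertwines $\Pi$ with the representation induced from the left regular representation of $\mathcal B$, and the latter is a \*-representation of $C^*_r(\mathcal B)$. ∎

**2.4. Theorem.** *If $\mathcal B$ has the approximation property, then $\pi$ extends to a homomorphism of $C^*_r(\mathcal B)$ with completely bounded norm at most $|\pi|^2$.*

*Proof.* We adapt [11, 4.3]. Fix a positive contraction $u\in B_e$, and put $V_i\xi=\sum_r\pi(ua_i(r))\xi\otimes\delta_r$. Then
$$\|V_i\|^2\le\Big\|\sum_ra_i(r)^*u^2a_i(r)\Big\|\to\|u^2\|\le1 ,$$
and for $b\in B_t$,
$$V_i^*\Pi(b)V_i=\pi\Big(\sum_ra_i(tr)^*\,ubu\,a_i(r)\Big)\to\pi(ubu).$$
By (2.3), every matrix $x$ over $\bigoplus_tB_t\subseteq C^*_r(\mathcal B)$ satisfies $\|\pi(uxu)\|\le C^2\|x\|$. Now let $u$ run through an approximate unit of $B_e$. ∎

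The constant is optimal, even for the ordinary norm of the extension.

**2.5. Proposition.** *Given $C\ge1$ and $\varepsilon>0$, there is a Fell bundle over $\mathbb Z$ with a normalized representation $\pi$ such that $|\pi|\le C+\varepsilon$ and the extension of $\pi$ has norm at least $C^2$.*

*Proof.* Grade $M_{2n}(\mathbb C)$ by giving the matrix unit $e_{jk}$ degree $j-k$. This bundle has the approximation property by [11, 4.7].

Let $(v_j)$ be the standard basis of $\mathbb C^n$ and $(w_j)$ the Fourier basis, so that $|\langle w_k,v_j\rangle|=n^{-1/2}$. For $j\le n$, let $T_j$ multiply $v_j$ by $C$ and fix $v_j^\perp$. Let $T_{n+j}$ multiply $w_j$ by $C^{-1}$ and fix $w_j^\perp$. Put
$$\pi(e_{jk})=e_{jk}\otimes T_jT_k^{-1}.$$
This representation is normalized, and
$$|\pi|=\max_{j,k}\|T_jT_k^{-1}\|\le C+C(C-1)n^{-1/2}.$$

The matrix $x=\sum_{j,k\le n}\overline{\langle w_k,v_j\rangle}\,e_{j,n+k}$ is a partial isometry. The unit vectors $\xi=n^{-1/2}\sum_k\delta_{n+k}\otimes w_k$ and $\eta=n^{-1/2}\sum_j\delta_j\otimes v_j$ satisfy $\langle\pi(x)\xi,\eta\rangle=C^2$. It remains to take $n$ large. ∎

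## 3. The central partial action

The goal of this section is a criterion for the approximation property that involves only measures. In a von Neumann algebra, "weak" will always mean $\sigma$-weak.

Let $C^*(\mathcal B)$ act in its universal representation, on $H_u$. Let $M_t$ be the weak closure of $B_t\otimes\lambda_t$ on $H_u\otimes\ell_2(\Gamma)$. It is a copy of $B_t^{**}$, and we regard $B_t$ as a subspace of it. Let $P$ be the von Neumann algebra generated by the $M_t$. Put $M=M_e$, and let $Z$ be the center of $M$.

With $j_t\xi=\xi\otimes\delta_t$, define
$$E_t(x)=(j_t^*xj_e)\otimes\lambda_t,\qquad x\in P.$$
This is a normal projection onto $M_t$ that vanishes on the other fibers. The map $E=E_e$ is a faithful conditional expectation, by the argument of [11, 4.3]. Furthermore,
$$E_t(x)^*=E_{t^{-1}}(x^*),\qquad E_t(x)^*E_t(x)\le E(x^*x).$$

Let $p_t\in Z$ be the unit of the weakly closed ideal spanned by $M_tM_t^*$. There are unique isomorphisms $\theta_t:Zp_{t^{-1}}\to Zp_t$ such that
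$$yz=\theta_t(z)y,\qquad y\in M_t,\ z\in Zp_{t^{-1}},$$
and they form a partial action of $\Gamma$ [1, Section 5]. For general $z\in Z$ we write $\theta_t(z)$ for $\theta_t(zp_{t^{-1}})$.

The following lemma is contained in [1], and its convexity argument comes from [19]. We include the short proof.

**3.1. Lemma.** *Suppose there is a net of finitely supported functions $a_i:\Gamma\to Z_+$ such that $\sum_ra_i(r)^2\le1$ and $\sum_ra_i(tr)\theta_t(a_i(r))\to p_t$ weakly for every $t$. Then $\mathcal B$ has the approximation property.*

*Proof.* By [11, 4.7] we may assume that $\Gamma$ is infinite. Fix $b_j\in B_{t_j}$ for $j\le n$. Let $\mathcal K\subseteq\prod_jB_{t_j}$ be the set of all tuples
$$\Big(\sum_ra(t_jr)^*b_ja(r)\Big)_j,$$
where $a:\Gamma\to B_e$ is finitely supported and $\sum_ra(r)^*a(r)\le1$.

The hypothesis gives $\sum_ra_i(t_jr)b_ja_i(r)\to b_j$ weakly. Kaplansky's density theorem, applied to the columns $(a_i(r))_r$, then shows that $(b_j)_j$ lies in the weak closure of $\mathcal K$.

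The set $\mathcal K$ is convex. Indeed, translating $a$ on the right does not change its tuple. Given $a$ and $a'$, we may therefore assume that the support of $a'$ misses the support of $a$ and its left translates by the $t_j^{\pm1}$. Then $\sqrt\kappa\,a+\sqrt{1-\kappa}\,a'$, for $0\le\kappa\le1$, produces the corresponding convex combination of their tuples.

By Mazur's theorem, $(b_j)_j$ lies in the norm closure of $\mathcal K$. ∎

Write $Z=C(X)$, and let $X_t$ be the clopen set defined by $p_t$. Then $\theta_t(z)(x)=z(t^{-1}x)$ for a partial action of $\Gamma$ on $X$. Its étale groupoid is
$$\mathcal G=\{(x,t):x\in X_t\},\qquad (x,t)(t^{-1}x,r)=(x,tr).$$
For $f\in C_c(\mathcal G)$, the symbol $\|f\|$ denotes the norm in $C_r^*(\mathcal G)$, and powers of $f$ are convolution powers [20]. We call $f$ *symmetric* if it is invariant under inversion.

A projection $z\le p_{t^{-1}}$ in $Z$ determines the compact open bisection
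$$U(t,z)=\{(tx,t):z(x)=1\}.$$
Every $f\in C_c(\mathcal G)$ with nonnegative integer values is a finite sum of indicator functions of such sets.

A normal state $\mu$ of $Z$ is a probability measure on $X$. Its support $Y$ is clopen, and $L^\infty(Y,\mu)=C(Y)$ [21, III.1]. Pulling $\mu$ back along the source and range maps gives measures $\mu_1,\mu_2$ on $\mathcal G$ with
$$\mu_1(U(t,z))=\mu(z),\qquad\mu_2(U(t,z))=\mu(\theta_t(z)).$$
We write $\wedge$ for the infimum of two measures.

**3.2. Proposition.** *Suppose there is a constant $C$ such that*
$$\int f\,d\big(d_1^{-1}\mu_1\wedge d_2^{-1}\mu_2\big)\le C\tag{3.2.1}$$
*for every normal state $\mu$ of $Z$, every symmetric $f\in C_c(\mathcal G)$ with nonnegative integer values, and all positive integers $d_1,d_2$ with $d_1d_2>\|f\|^2$. Then $\mathcal B$ has the approximation property.*

*Proof.* Fix a finite symmetric set $F\subseteq\Gamma$ containing $e$, and let $\Gamma_0$ be the subgroup it generates. Fix also a normal state $\mu$ that is quasi-invariant under $\Gamma_0$, and let $Y$ be its support.

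On the open subgroupoid
$$\mathcal G_0=\{(x,t)\in\mathcal G:x\in Y,\ t\in\Gamma_0\}$$
the measures $\mu_1$ and $\mu_2$ are equivalent, and $\Delta=d\mu_2/d\mu_1$ is multiplicative almost everywhere. Define inversion-invariant $\nu$, and measures $\nu_\alpha$ for $\alpha>0$, by
$$\nu=\Delta^{1/2}\mu_1,\qquad \nu_\alpha=\alpha\mu_1\wedge\alpha^{-1}\mu_2 .$$
Integrating the densities gives $\nu=\frac12\int_0^\infty\nu_\alpha\,d\alpha/\alpha$.

CLAIM 1: *If $f\in C_c(\mathcal G_0)$ is nonnegative and symmetric, then $\int f\,d\nu_\alpha\le C\|f\|$.*

Since $X$ is totally disconnected, there are symmetric $f_k$ with nonnegative integer values, supported in a fixed compact set, such that $f_k/k\to f$ uniformly. Then $\|f_k\|/k\to\|f\|$. Take $D>\|f\|$. For large $k$, (3.2.1) applies to $f_k$ with $d_1=\lceil kD/\alpha\rceil$ and $d_2=\lceil kD\alpha\rceil$. Letting $k\to\infty$ gives $\int f\,d\nu_\alpha\le CD$.

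CLAIM 2: *For the same $f$ we have $\int f\,d\nu\le\|f\|$.*

We may assume that $\|f\|\le1$. Choose $L\ge1$ with $\sum_tf(x,t)\le L$ for all $x$. The function $f^{2m}$ has total mass at most $L^{2m}$ for both $\mu_1$ and $\mu_2$. Together with Claim 1, this gives
$$\int f^{2m}\,d\nu\le\int_1^\infty\min\big(C,\,L^{2m}/\alpha\big)\frac{d\alpha}\alpha\le2mC\log L+1 .$$

Integration against $\nu$ is the vector state, at the constant function $1$, of the Koopman representation of $C_c(\mathcal G_0)$ on $L^2(Y,\mu)$. As $f$ is self-adjoint, we get $(\int f\,d\nu)^{2m}\le\int f^{2m}\,d\nu$. Take $2m$-th roots and let $m\to\infty$.

For $\xi\ge0$ in the unit ball of $L^2(\mathcal G_0,\mu_2)$, extended by zero outside $\mathcal G_0$, define the symmetric function
$$\varphi_\xi(x,t)=\sum_r\xi(x,tr)\,\xi(t^{-1}x,r).$$
Let $\mathcal G_F$ be the part of $\mathcal G_0$ lying over $F$.

CLAIM 3: *There is a sequence $(\xi_k)$ such that $\int_{\mathcal G_F}(1-\varphi_{\xi_k})_+\,d\nu\to0$.*

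Put $\xi'=\Delta^{1/2}\xi$. Multiplicativity of $\Delta$ gives
$$\int f\varphi_\xi\,d\nu=\langle f*\xi',\xi'\rangle_{L^2(\mu_1)} .$$
Left convolution on $L^2(\mathcal G_0,\mu_1)$ is faithful on $C_r^*(\mathcal G_0)\subseteq C^*_r(\mathcal G)$, because $\mu$ has full support in $Y$. So for nonnegative symmetric $f$,
$$\sup_\xi\int f\varphi_\xi\,d\nu=\|f\| .$$

Let $\mathcal D$ be the set of real functions in $L^1(\mathcal G_F,\nu)$ that lie below some $\varphi_\xi$. By the Cauchy–Schwarz inequality, $\varphi_\xi$ is a concave function of $\xi^2$, so $\mathcal D$ is convex.

Suppose that $1$ is not in the closure of $\mathcal D$. Then some real $f\in L^\infty(\mathcal G_F,\nu)=C(\mathcal G_F)$ satisfies
$$\int f\,d\nu>\sup_{\varphi\in\mathcal D}\int f\varphi\,d\nu .$$
Since $\mathcal D$ is downward closed, $f\ge0$. Symmetrizing $f$ changes neither side. The right side is then $\|f\|$, which contradicts Claim 2. This proves Claim 3.

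To finish, put $n_k(x)=\varphi_{\xi_k}(x,e)=\sum_r\xi_k(x,r)^2$. We have $\int n_k\,d\mu\le1$, and $\nu=\mu$ on the units, so Claim 3 gives $n_k\to1$ in $L^1(\mu)$. Passing to a subsequence, we may assume that $n_k\to1$ and $\liminf\varphi_{\xi_k}\ge1$ almost everywhere on $Y$ and $\mathcal G_F$, respectively. Define $a_k(r)\in L^\infty(Y,\mu)\subseteq Z$ by
$$a_k(r)(x)=\xi_k(x,r)\,\max(1,n_k(x))^{-1/2}.$$

Then $\sum_ra_k(r)^2\le1$. For $t\in F$, the sum $\sum_ra_k(tr)\theta_t(a_k(r))$ lies between $0$ and $p_t$, and it tends to $p_t$ almost everywhere, hence in $L^1(\mu)$. By truncation, we can arrange the same $L^1$ convergence with each $a_k$ finitely supported.

Finally, any finite set of normal states of $Z$ is dominated by a multiple of a quasi-invariant one. To see this, take a weighted sum of their compositions with the $\theta_t$, $t\in\Gamma_0$. As $F$ was arbitrary, (3.1) applies. ∎

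## 4. A semifinite envelope

To verify (3.2.1) we need a trace. We obtain one from modular theory, for which we refer to [21, Chapters VIII–X and XII.1].

Choose a faithful normal semifinite weight $\phi$ on $M$, and let $(\sigma_s)_{s\in\mathbb R}$ be the modular group of $\phi\circ E$. On $M$ it is the modular group of $\phi$, so it fixes $Z$ pointwise.

**4.1. Lemma.** *$\sigma_s(M_t)=M_t$ for all $s$ and $t$.*

*Proof.* Since $E_t(x)^*E_t(x)\le E(x^*x)$, the map $E_t$ induces a contractive idempotent, and hence an orthogonal projection $Q_t$, on the GNS space of $\phi\circ E$.

Let $S$ be the closed Tomita operator. The identity $E_t(x)^*=E_{t^{-1}}(x^*)$ gives $Q_{t^{-1}}S\subseteq SQ_t$. Taking adjoints gives $Q_tS^*\subseteq S^*Q_{t^{-1}}$. So $Q_t$ commutes with $S^*S$. Therefore $E_t\sigma_s=\sigma_sE_t$ on the weakly dense left ideal of square integrable elements, and by normality on all of $P$. ∎

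Let $N=P\rtimes_\sigma\mathbb R$. Denote its canonical unitaries by $u_s$, its canonical faithful normal semifinite trace by $\tau$, and the dual action by $\beta$. The fixed point algebra of $\beta$ is $P$.

Let $N_t$ be the weakly closed span of the sets $M_tu_s$, $s\in\mathbb R$. By (4.1) we have $N_tN_r\subseteq N_{tr}$ and $N_t^*=N_{t^{-1}}$. The trace is semifinite on $N_e=M\rtimes\mathbb R$. The map $E$ extends to a $\tau$-preserving normal conditional expectation of $N$ onto $N_e$ that sends $xu_s$ to $E(x)u_s$. This expectation vanishes on $N_t$ for $t\ne e$.

In this section and the next, $H$ denotes $L^2(N,\tau)$, on which $N$ acts by left multiplication. We write $\rho(x)$ for right multiplication by $x$, both on $H$ and on its powers $H^k$. The commutant of $\rho(N)$ on $H^k$ is $M_k(N)$. We extend $\tau$ to square matrices as $\tau\otimes\operatorname{Tr}$, and put $\|y\|_2^2=\tau(y^*y)$.

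Let $H_t$ be the closure of $N_t\cap H$. These subspaces are mutually orthogonal, because the expectation preserves $\tau$. Their closed span contains $Nq$ for every projection $q\in N_e$ of finite trace. Thus
$$H=\bigoplus_tH_t,\qquad N_tH_r\subseteq H_{tr},\qquad H_rN_t\subseteq H_{rt}.$$

The center $\tilde Z$ of $N_e$ contains $Z$, and its $\beta$-fixed elements are exactly those of $Z$. The bimodules $N_t$ define isomorphisms $\tilde Zp_{t^{-1}}\to\tilde Zp_t$, just as the $M_t$ did for $Z$. These extend the $\theta_t$, and we keep the same name for them. They commute with $\beta$, since $\beta$ preserves each $N_t$.

**4.2. Lemma.** *Suppose that every bounded derivation of $\mathcal B$ that vanishes on $B_e$ is inner. Then there is a constant $K$ with the following property. For every $k$, and every operator $R$ on $H^k$ commuting with $\rho(N_e)$, there is $A\in M_k(N)$ such that*
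$$\|R-A\|\le K\sup\{\|[R,\rho(b)]\|:\ t\in\Gamma,\ b\in B_t,\ \|b\|\le1\}.$$

*Proof.* We first show that there is $K$ such that, for all \*-representations $\pi_0$ and all $R\in\pi_0(B_e)'$,
$$\operatorname{dist}(R,\pi_0(\mathcal B)')\le K\sup_b\|[R,\pi_0(b)]\| .$$
If not, there are pairs $(\pi_n,R_n)$ for which the suprema are at most $1$ and the distances tend to infinity. The derivation $\bigoplus_n[R_n,\pi_n(\cdot)]$ is bounded and vanishes on $B_e$, so it is implemented by some $T$. The diagonal blocks $T_n$ of $T$ satisfy $R_n-T_n\in\pi_n(\mathcal B)'$ and $\|T_n\|\le\|T\|$, a contradiction.

Apply this inequality to the left action of $\mathcal B$ on $H^k$, and conjugate by the antiunitary $\xi\mapsto\xi^*$. We find that the set of $A\in\rho(P)'$ satisfying the required bound is nonempty. This set is convex and weakly compact. It is also invariant under conjugation by the $\rho(u_s)$, since these normalize $\rho(P)$ and commute with $R$. The Markov–Kakutani theorem gives a fixed point, which lies in $\rho(N)'=M_k(N)$. ∎

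We now produce homogeneous partial isometries whose traces realize the overlaps in (3.2.1).

**4.3. Proposition.** *Let $\mu$ be a normal state of $Z$, and let $U_i=U(t_i,z_i)$ for $i\le n$. Let $d_1,d_2$ be positive integers and let $\varepsilon>0$. There are a nonzero projection $q$ of finite trace in some $M_l(N_e)$, and partial isometries $y_i$ that are $ld_1\times ld_2$ matrices over $N_{t_i}z_i$, such that*
$$y_i^*y_i\le q_1:=q\otimes1_{d_2},\qquad y_iy_i^*\le q_2:=q\otimes1_{d_1},$$
$$\|y_i\|_2^2\ge\tau(q)\big((d_2\mu_1\wedge d_1\mu_2)(U_i)-\varepsilon\big).$$

*Proof.* For a positive normal functional $\psi$ on $\tilde Z$, put
$$m_i(\psi)=\inf\{d_2\,\psi(z_i-x)+d_1\,\psi(\theta_{t_i}(x)):\ x\in\tilde Z,\ 0\le x\le z_i\}.$$
This is positively homogeneous and norm continuous in $\psi$.

CLAIM 1: *Some normal state $\psi$ satisfies $m_i(\psi)>(d_2\mu_1\wedge d_1\mu_2)(U_i)-\varepsilon$ for all $i$.*

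Extend $\mu$ to a normal state $\psi_0$ of $\tilde Z$. Put $\beta^L=L^{-1}\int_0^L\beta_s\,ds$ and $\psi_L=\psi_0\circ\beta^L$. Choose $x_L$ attaining $m_i(\psi_L)$ to within $1/L$. Since $\beta$ fixes $z_i$ and commutes with $\theta_{t_i}$,
$$m_i(\psi_L)+1/L\ge d_2\,\psi_0\big(z_i-\beta^L(x_L)\big)+d_1\,\psi_0\big(\theta_{t_i}(\beta^L(x_L))\big).$$
Every weak cluster point of $\beta^L(x_L)$, as $L\to\infty$, is fixed by $\beta$ and so belongs to $Z$. Consequently $\liminf_Lm_i(\psi_L)$ is at least the infimum of $d_2\mu(z_i-x)+d_1\mu(\theta_{t_i}(x))$ over $x\in Z$ with $0\le x\le z_i$. This infimum is $(d_2\mu_1\wedge d_1\mu_2)(U_i)$. So $\psi=\psi_L$ works for large $L$.

CLAIM 2: *The states $\tau(q\,\cdot)/\tau(q)$, with $q$ as in the statement, are norm dense among the normal states of $\tilde Z$.*

Taking direct sums of projections shows that the positive multiples of the functionals $\tau(q\,\cdot)$ have as their closure a convex cone. If this cone were smaller than $\tilde Z_*^+$, separation would give a self-adjoint $x\in\tilde Z$, not positive, with $\tau(qx)\ge0$ for all $q$. This fails for a nonzero projection $q\in N_e$ of finite trace lying under the spectral projection of $x$ for $(-\infty,0)$.

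By these two claims, it suffices to prove the following one.

CLAIM 3: *For any $q$, the $y_i$ can be chosen so that $\|y_i\|_2^2\ge m_i(\tau(q\,\cdot))$.*

Let us drop the index $i$. The space $\mathcal Y$ of $ld_1\times ld_2$ matrices over $N_tz$ is weakly closed and contains the polar parts of its elements. By Zorn's lemma there is a maximal partial isometry $y\in q_2\mathcal Yq_1$. Maximality gives
$$(q_2-yy^*)\,\mathcal Y\,(zq_1-y^*y)=0 .$$

Let $x\le z$ be the central support in $\tilde Z$ of $zq_1-y^*y$. Then $y^*y(z-x)=q_1(z-x)$. Also $(q_2-yy^*)\mathcal Yx=0$, which implies $(q_2-yy^*)\theta_t(x)=0$. Hence
$$\tau(y^*y)=\tau\big(y^*y(z-x)\big)+\tau\big(yy^*\theta_t(x)\big)=d_2\,\tau\big(q(z-x)\big)+d_1\,\tau\big(q\,\theta_t(x)\big).$$
The right side is at least $m(\tau(q\,\cdot))$. ∎

## 5. The converse

We begin with two lemmas, which are variants of the frame lemma and the edge assignment of [17]. We use blocks of vectors in order to avoid a logarithmic loss. Our assignment is continuous, and it allows different bounds at the two ends of an edge.

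**5.1. Lemma.** *Let $n,d$ be positive integers. For all large $m$ there are $dm\times m$ matrices $V_1,\dots,V_n$, whose columns are unit vectors, such that*
$$\Big\|\sum_ic_iV_iV_i^*\Big\|\le36\qquad\text{whenever } 0\le c_i\le1\text{ and }\sum_ic_i\le d .$$

*Proof.* Put $k=dm$, and choose the entries independently and uniformly from $\{\pm k^{-1/2}\}$. For a nonempty set $I$ of at most $d$ indices, let $V_I$ be the block row $(V_i)_{i\in I}$. It has $k$ rows and at most $k$ columns.

For real unit vectors $\xi,\eta$, Hoeffding's inequality bounds the probability that $\langle V_I\xi,\eta\rangle>3$ by $e^{-9k/2}<90^{-k}$. The two real unit spheres have $\frac14$-nets with at most $9^k$ points each, and $\|V_I\|$ is at most twice the maximum of $\langle V_I\xi,\eta\rangle$ over these nets. So the probability that $\|V_I\|>6$ for some $I$ is at most $2^n(81/90)^k$. This is less than $1$ for large $m$.

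Finally, every admissible $(c_i)$ is a convex combination of indicator functions of sets with at most $d$ elements. ∎

Fix a symmetric function $f=\sum_{i=1}^n1_{U(t_i,z_i)}$ and positive integers $d_1,d_2$ with $d_1d_2>\|f\|^2$. Let
$$\mathcal G_i=\{(x,r)\in\mathcal G:z_i(x)=1\},\qquad\mathcal G_i'=\{(x,r)\in\mathcal G:\theta_{t_i}(z_i)(x)=1\}.$$
The formula $\ell_i(x,r)=(t_ix,t_ir)$ defines a homeomorphism between these clopen sets.

**5.2. Lemma.** *There are continuous functions $c_i,c_i':\mathcal G\to[0,1]$, vanishing off $\mathcal G_i$ and $\mathcal G_i'$ respectively, such that*
$$c_i+c_i'\circ\ell_i=1\ \text{ on }\mathcal G_i,\qquad\sum_ic_i\le d_1,\qquad\sum_ic_i'\le d_2 .$$

*Proof.* Put $d=\sqrt{d_1d_2}$ and $\alpha=\sqrt{d_1/d_2}$. Let $\Gamma_0$ be the subgroup generated by the $t_i$. Choose $w:\Gamma\to(0,\infty)$ summable on each coset $\Gamma_0r$, and put $h_0(x,r)=w(r)$. Define
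$$h=\sum_{k\ge0}d^{-k}f^k*h_0 .$$
Over each coset this series converges in $C_r^*(\mathcal G)$, and hence uniformly. Thus $h$ is continuous and strictly positive, and $f*h\le dh$.

Since $f$ is symmetric, $f*h$ equals both $\sum_ih\circ\ell_i$ and $\sum_ih\circ\ell_i^{-1}$, where undefined terms are read as zero. On $\mathcal G_i$ and $\mathcal G_i'$, respectively, set
$$c_i=\frac{\alpha\,h\circ\ell_i}{h+\alpha\,h\circ\ell_i},\qquad c_i'=\frac{h\circ\ell_i^{-1}}{h\circ\ell_i^{-1}+\alpha h}.$$
Then $c_i+c_i'\circ\ell_i=1$. Moreover, $\sum_ic_i\le\alpha d=d_1$ and $\sum_ic_i'\le d/\alpha=d_2$. ∎

For a bounded continuous function $c$ on $\mathcal G$, let $\hat c$ be the operator on $H$ that acts on $H_r$ as left multiplication by $c(\cdot,r)\in Zp_r$. The map $c\mapsto\hat c$ is a \*-homomorphism, and its range commutes with $\rho(N_e)$.

If $y\in N_{t_i}z_i$, then $yH_r\subseteq H_{t_ir}$ and $yz=\theta_{t_i}(z)y$ for $z\in Z$. Therefore
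$$y\,\hat c=\widehat{c\circ\ell_i^{-1}}\;y,\tag{5.2.1}$$
where $c\circ\ell_i^{-1}$ is extended by zero off $\mathcal G_i'$.

**5.3. Proposition.** *Under the hypothesis of (4.2), the inequality (3.2.1) holds with $C=4(1+72K)^2$.*

*Proof.* Let $\mu$ be a normal state of $Z$ and let $\varepsilon>0$. Take $q,q_1,q_2$ and the $y_i$ from (4.3), and take $c_i,c_i'$ from (5.2). By (5.1), for one sufficiently large $m$ we can choose matrices $V_i$ for $d=d_1$ and matrices $W_i$ for $d=d_2$.

Let $D_1,\dots,D_n$ be diagonal $m\times m$ matrices whose diagonal entries are independent random signs. Put $T_i=W_iD_iV_i^*$, and define
$$T=\sum_iy_i\otimes T_i,\qquad R=\sum_iy_i\hat c_i\otimes T_i,\qquad R'=\sum_i\hat c_i'y_i\otimes T_i .$$
These operators map $H^{ld_2}\otimes\mathbb C^{d_1m}$ to $H^{ld_1}\otimes\mathbb C^{d_2m}$. We identify both spaces with $H^k$, where $k=ld_1d_2m$. Then $T\in M_k(N)$, and $R$ commutes with $\rho(N_e)$. By (5.2) and (5.2.1) we have $T=R+R'$.

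CLAIM 1: *For every choice of signs and every contraction $b\in B_g$, we have $\|[R,\rho(b)]\|\le72$.*

If $\xi\in H_r$, then $\xi b\in H_{rg}$ and $\xi b=p_rp_{rg}\,\xi b$. It follows that $[\hat c_i,\rho(b)]=\hat\gamma_i\,\rho(b)$, where
$$\gamma_i(x,rg)=\begin{cases}c_i(x,rg)-c_i(x,r)&\text{if }x\in X_r\cap X_{rg},\\0&\text{otherwise.}\end{cases}$$
Clearly $|\gamma_i|\le1$ and $\sum_i|\gamma_i|\le2d_1$.

Put $\gamma_i'=\gamma_i\circ\ell_i^{-1}$, extended by zero. Since $c_i=1-c_i'\circ\ell_i$ on $\mathcal G_i$, each nonzero value $\gamma_i'(x,rg)$ equals $c_i'(x,r)-c_i'(x,rg)$. Hence $|\gamma_i'|\le1$ and $\sum_i|\gamma_i'|\le2d_2$. Applying (5.1) at each point of $\mathcal G$, we obtain
$$\Big\|\sum_i|\hat\gamma_i|\otimes V_iV_i^*\Big\|\le72,\qquad\Big\|\sum_i|\hat\gamma_i'|\otimes W_iW_i^*\Big\|\le72 .$$

Let $\omega_i=\operatorname{sgn}(\gamma_i)|\gamma_i|^{1/2}$. By (5.2.1),
$$[R,\rho(b)]=\Big(\sum_i\big(|\hat\gamma_i'|^{1/2}\otimes W_i\big)\big(y_i\otimes D_i\big)\big(\hat\omega_i\otimes V_i^*\big)\Big)\rho(b).$$
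The sum is the product of a row of norm at most $\sqrt{72}$, a diagonal contraction, and a column of norm at most $\sqrt{72}$. This proves the claim.

By (4.2), for each choice of signs there is $A\in M_k(N)$ with $\|R-A\|\le72K$.

The projections $\tilde q_1=q_1\otimes1_{d_1m}$ and $\tilde q_2=q_2\otimes1_{d_2m}$ have the same trace
$$\kappa=d_1d_2m\,\tau(q),$$
and $T=\tilde q_2T\tilde q_1$. For an operator $S$ on $H^k$, write $S\cdot\tilde q_j$ for the matrix over $H$ obtained by applying $S$ to each column of $\tilde q_j$. Then $\|S\cdot\tilde q_j\|_2\le\|S\|\sqrt\kappa$. If $S\in M_k(N)$, this is the ordinary matrix product.

Since $\tau$ is a trace and $T-A=R'+(R-A)$, we have
$$\begin{aligned}\|T\|_2&\le\|\tilde q_2A\tilde q_1\|_2+\|\tilde q_2(T-A)\tilde q_1\|_2\\&\le\|A\tilde q_1\|_2+\|(T-A)^*\tilde q_2\|_2\\&\le\|R\cdot\tilde q_1\|_2+\|R'^*\cdot\tilde q_2\|_2+144K\sqrt\kappa .\end{aligned}\tag{5.3.1}$$

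CLAIM 2: *Writing $\mathbb E$ for the average over the signs, we have*
$$\mathbb E\|T\|_2^2=m\sum_i\|y_i\|_2^2,\qquad\mathbb E\|R\cdot\tilde q_1\|_2^2\le\kappa,\qquad\mathbb E\|R'^*\cdot\tilde q_2\|_2^2\le\kappa .$$

Each $T_i$ is a sum of $m$ rank one matrices of Hilbert–Schmidt norm one, and these carry independent signs. So all cross terms vanish on average, which gives the first identity.

The entries of $q_1$ lie in $H_e$, where $\hat c_i$ acts as the central element $c_i(\cdot,e)$. The same computation therefore gives
$$\mathbb E\|R\cdot\tilde q_1\|_2^2=m\sum_i\|y_i\,c_i(\cdot,e)\,q_1\|_2^2\le m\sum_i\tau\big(c_i(\cdot,e)\,q_1\big)\le md_1\tau(q_1)=\kappa .$$
Applying this argument to $R'^*=\sum_iy_i^*\hat c_i'\otimes T_i^*$ gives the bound $md_2\tau(q_2)=\kappa$. This proves the claim.

Taking root mean squares in (5.3.1) now yields
$$m\sum_i\|y_i\|_2^2\le(2+144K)^2\kappa .$$
By the lower bound in (4.3),
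$$\int f\,d(d_2\mu_1\wedge d_1\mu_2)-n\varepsilon\le4(1+72K)^2d_1d_2 .$$
Let $\varepsilon\to0$ and divide by $d_1d_2$. ∎

We can now prove our main result.

**5.4. Theorem.** *For a Fell bundle $\mathcal B$ over a discrete group, the following are equivalent:*

i) *$\mathcal B$ has the approximation property;*

ii) *every normalized bounded representation $\pi$ extends to a homomorphism of $C^*_r(\mathcal B)$ with completely bounded norm at most $|\pi|^2$;*

iii) *every bounded representation that is completely bounded on $B_e$ is similar to a \*-representation;*

iv) *for some $\varepsilon>0$, every normalized representation with $|\pi|\le1+\varepsilon$ is similar to a \*-representation;*

v) *every bounded derivation of $\mathcal B$ that vanishes on $B_e$ is inner.*

*Proof.* That (i) implies (ii) is (2.4). To deduce (iii) from (ii), apply Haagerup's theorem first to $B_e$ and then to $C_r^*(\mathcal B)$. It is clear that (iii) implies (iv).

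Assume (iv), and let $\delta$ be a derivation as in (v), relative to a \*-representation $\pi_0$ on $H_0$. After scaling, we may suppose that $\delta$ is bounded by $\varepsilon$. Then
$$\pi(b)=\begin{pmatrix}\pi_0(b)&\delta(b)\\0&\pi_0(b)\end{pmatrix}$$
is a normalized representation with $|\pi|\le1+\varepsilon$. It is therefore similar to a \*-representation, so the invariant subspace $H_0\oplus0$ has a closed invariant complement. This complement is the graph $\{(T\eta,\eta):\eta\in H_0\}$ of a bounded operator $T$, and its invariance says that $\delta(b)=[T,\pi_0(b)]$. This proves (v).

Finally, (v) implies (i) by (5.3) and (3.2). ∎

The preprint [18] proves that every bounded unital homomorphism from a unital $C^*$-algebra into $\mathcal L(H)$ is similar to a \*-homomorphism. Using this, we can remove all conditions on the unit fiber. Such an input cannot be avoided, because for trivial $\Gamma$ the next statement is Kadison's conjecture itself.

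**5.5. Corollary.** *Granting [18], the approximation property for $\mathcal B$ is equivalent to each of the following:*

a) *every bounded representation of $\mathcal B$ extends to a bounded homomorphism of $C^*_r(\mathcal B)$;*

b) *every bounded representation of $\mathcal B$ extends to a bounded homomorphism of $C^*(\mathcal B)$;*

c) *every bounded representation of $\mathcal B$ is similar to a \*-representation.*

*Proof.* Applying [18] to the unitization of $B_e$ shows that every bounded representation is similar to a normalized one. So (5.4.ii) implies (a), which in turn implies (b). Applying [18] to the unitization of $C^*(\mathcal B)$ shows that (b) implies (c). Finally, (c) implies (5.4.iv). ∎

When $B_e$ is nuclear, its bounded homomorphisms are completely bounded by [4, 7]. In that case the equivalence of (c) with the approximation property does not need [18]. For example, the Cuntz–Krieger bundle has a commutative unit fiber and has the approximation property [11, 6.7]. So each of its bounded representations is similar to one coming from a \*-representation of $\mathcal O_A$.

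For semi-direct product bundles, (5.4) takes the following form.

**5.6. Corollary.** *Let $\alpha$ be an action of a discrete group $\Gamma$ on a $C^*$-algebra $A$. Consider pairs $(\pi,u)$, where $\pi$ is a nondegenerate \*-representation of $A$, $u$ is a uniformly bounded representation of $\Gamma$, and $u_t\pi(a)u_t^{-1}=\pi(\alpha_t(a))$. The action is amenable in the sense of [2] if and only if every such pair is similar to a covariant representation with unitary group part.*

*Proof.* These pairs correspond to the nondegenerate normalized representations of the semi-direct product bundle, through $(a,t)\mapsto\pi(a)u_t$. One recovers $u_t$ as a strong limit along an approximate unit of $A$. By [19], the action is amenable exactly when this bundle has the approximation property. Now apply (5.4). ∎

## 6. Locally compact groups

In this section $\mathcal B$ is a Fell bundle over a locally compact group $G$, and representations are assumed to be strongly continuous. We use the reduced algebra and the approximation property of Exel and Ng [12].

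By [6, Section 3], this property is equivalent to the existence of a net $a_i\in C_c(G,B_e)$, with $\|\int a_i(r)^*a_i(r)\,dr\|\le1$, such that for every $s\in C_c(\mathcal B)$ the sections
$$s_i(t)=\int_Ga_i(tr)^*\,s(t)\,a_i(r)\,dr$$
converge uniformly to $s$.

**6.1. Theorem.** *If $\mathcal B$ has the approximation property, then the integrated form of every normalized bounded representation $\pi$ extends to $C^*_r(\mathcal B)$ with completely bounded norm at most $|\pi|^2$.*

*Proof.* We may assume that $\pi$ is nondegenerate, acting on $H$. Define $H_r$ as in (2.3), and let $\Pi(b)=\pi(b)\otimes\lambda_t$ act on $L^2(G,H)$.

Let $K_g$ be the closure of the set of $\xi\in C_c(G,H)$ such that $\xi(r)\in H_{rg}$ for all $r$. Since $\pi(b)H_r\subseteq H_{tr}$ and $\pi(b)^*H_{tr}\subseteq H_r$, the subspace $K_g$ reduces $\Pi$. Right translations permute these subspaces transitively.

A partition of unity argument shows that the functions
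$$r\mapsto\pi(s(rg))\eta,\qquad s\in C_c(\mathcal B),\ \eta\in H,$$
span a dense subspace of $K_g$. Their values at $r=g^{-1}$ are total in $H$. So the same argument shows that the $K_g$ together span a dense subspace of $L^2(G,H)$.

Lemma (2.2) involves only one fiber at a time, so it applies here. Integrating it over $G$ shows that $s\otimes\eta\mapsto\pi(s(\cdot))\eta$ defines an invertible operator $W:L^2(\mathcal B)\otimes_{B_e}H\to K_e$ with $\|W\|,\|W^{-1}\|\le|\pi|$. It intertwines left convolution with $\Pi$. As in (2.3), we conclude that $\|\Pi\|_{cb}\le|\pi|^2$ on $C^*_r(\mathcal B)$.

Finally, the contractions $V_i\eta=\pi(a_i(\cdot))\eta$ satisfy $V_i^*\Pi(s)V_i=\pi(s_i)\to\pi(s)$. ∎

The converse is false, so discreteness is needed in (5.4). As in the example of [5] concerning \*-representations, we use a line bundle coming from a central extension.

**6.2. Theorem.** *There is a Fell bundle with one-dimensional fibers, over a second countable totally disconnected group, that does not have the approximation property, although each of its bounded representations is similar to a \*-representation extending to $C_r^*(\mathcal B)$.*

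*Proof.* Let $\Omega$ be the compact group $\{\pm1\}^{\mathbf F_2}$. Put $\tilde G=\Omega\rtimes\mathbf F_2$, where the free group acts by shifts. The constant function $\zeta=-1$ is central in $\tilde G$. Put $G=\tilde G/\{1,\zeta\}$, and let $\mathcal B$ be the line bundle over $G$ obtained from $\tilde G\times\mathbb C$ by identifying $(g,z)$ with $(g\zeta,-z)$.

Since $B_e=\mathbb C$, the approximation property would give almost invariant vectors in $L^2(G)$, so $G$ would be amenable. This is impossible, because $\mathbf F_2$ is a quotient of $G$.

Up to similarity and a zero summand, a bounded representation of $\mathcal B$ is a uniformly bounded, strongly continuous representation $\pi$ of $\tilde G$ with $\pi(\zeta)=-1$. Averaging the inner product over $\Omega$, we may assume that $\pi$ is unitary on $\Omega$.

The characters of $\Omega$ correspond to the finite subsets $S\subseteq\mathbf F_2$. Thus $H$ is the orthogonal sum of weight spaces $H_S$, and $\pi(t)H_S=H_{tS}$ for $t\in\mathbf F_2$. Since $\pi(\zeta)=-1$, only sets of odd cardinality occur. The group $\mathbf F_2$ is torsion-free, so it permutes these sets freely.

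Let $L$ be the sum of the $H_S$ over a set of orbit representatives. Then $H$ is the orthogonal sum of the spaces $\pi(t)L$. By uniform boundedness, the formula $\delta_t\otimes\xi\mapsto\pi(t)\xi$ defines a bounded invertible operator from $\ell_2(\mathbf F_2)\otimes L$ onto $H$. It intertwines $\pi$ with the unitary representation of $\tilde G$ induced from the representation of $\Omega$ on $L$.

As $\Omega$ is compact, this induced representation is contained in a multiple of the regular representation of $\tilde G$. It lies in the part on which $\zeta$ acts as $-1$, and that part is a multiple of the regular representation of $\mathcal B$. ∎

## References

[1] F. Abadie, A. Buss and D. Ferraro, "Amenability and approximation properties for partial actions and Fell bundles", arXiv:1907.03803.

[2] C. Anantharaman-Delaroche, "Systèmes dynamiques non commutatifs et moyennabilité", *Math. Ann.* **279** (1987), 297–315.

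[3] M. Bożejko and G. Fendler, "Herz–Schur multipliers and uniformly bounded representations of discrete groups", *Arch. Math.* **57** (1991), 290–298.

[4] J. W. Bunce, "The similarity problem for representations of $C^*$-algebras", *Proc. Amer. Math. Soc.* **81** (1981), 409–414.

[5] A. Buss, S. Echterhoff and R. Willett, "Amenability and weak containment for actions of locally compact groups on $C^*$-algebras", arXiv:2003.03469.

[6] A. Buss and D. Ferraro, "Characterizations of amenability for noncommutative dynamical systems and Fell bundles", arXiv:2510.15581.

[7] E. Christensen, "On non self-adjoint representations of $C^*$-algebras", *Amer. J. Math.* **103** (1981), 817–833.

[8] M. M. Day, "Means for the bounded functions and ergodicity of the bounded representations of semi-groups", *Trans. Amer. Math. Soc.* **69** (1950), 276–291.

[9] J. Dixmier, "Les moyennes invariantes dans les semi-groupes et leurs applications", *Acta Sci. Math. (Szeged)* **12** (1950), 213–227.

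[10] I. Epstein and N. Monod, "Nonunitarizable representations and random forests", *Int. Math. Res. Not.* (2009), 4336–4353.

[11] R. Exel, "Amenability for Fell bundles", *J. reine angew. Math.* **492** (1997), 41–73; arXiv:funct-an/9604009.

[12] R. Exel and C.-K. Ng, "Approximation property of $C^*$-algebraic bundles", *Math. Proc. Cambridge Philos. Soc.* **132** (2002), 509–522.

[13] U. Haagerup, "Solution of the similarity problem for cyclic representations of $C^*$-algebras", *Ann. of Math.* **118** (1983), 215–240.

[14] U. Haagerup and E. Størmer, "Equivalence of normal states on von Neumann algebras and the flow of weights", *Adv. Math.* **83** (1990), 180–262.

[15] H. Leptin, "On locally compact groups with invariant means", *Proc. Amer. Math. Soc.* **19** (1968), 489–494.

[16] M. Matsumura, "A characterization of amenability of group actions on $C^*$-algebras", *J. Operator Theory* **72** (2014), 41–47.

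[17] OpenAI, "Unitarizability implies amenability for discrete groups", preprint, September 2026, github.com/openai/math.

[18] OpenAI, "Kadison's similarity theorem through uniform derivation estimates", preprint, September 2026, github.com/openai/math.

[19] N. Ozawa and Y. Suzuki, "On characterizations of amenable $C^*$-dynamical systems and new examples", *Selecta Math.* **27** (2021), article 92.

[20] J. Renault, "A groupoid approach to $C^*$-algebras", Lecture Notes in Mathematics vol. 793, Springer, 1980.

[21] M. Takesaki, "Theory of operator algebras I, II", Springer, 1979 and 2003.

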